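\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\proj}{proj}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ma}{\mathcal{M}_\alpha}
\newcommand{\Da}{\mathcal{D}_\alpha}

\title{Exact and Volume-Optimal Conditional Multiple Inference\\ for Linear Mixed Model Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
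\noindent
Kramlinger, Krivobokova and Sperlich state that the chi-square ellipsoid around the empirical best linear unbiased predictors of $m$ small clusters has coverage $1-\alpha+O(m^{-1/2})$, both marginally and given the random effects. We show that the error does not vanish, find the marginal limit, and characterize the designs in which a marginal calibration carries over to the conditional law. We then construct sets whose conditional coverage is at least $1-\alpha$ for every $m$ and every value of the random effects. It is exactly $1-\alpha$ if the error covariance is known up to scale. An explicit ellipsoid attains the level up to $O(m^{-1/2})$, uniformly in the random effects. Among all conditionally valid sets of any shape, both have locally asymptotically minimax log-volume, including the constant of the $\sqrt m$ term.

\medskip\noindent
\textit{Keywords and phrases.} Conditional coverage, local asymptotic minimaxity, mixed parameters, small area estimation, unbiased risk estimation.
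\end{abstract}

\section{Introduction}

Linear mixed models (LMMs) are the usual tool when many clusters are observed with few units in each. After stacking the observations of $m$ clusters into $y\in\mathbb R^n$, the model is
\begin{equation}\label{LMM}
y=X\beta+Zv+e,\qquad v\sim\mathcal N(0,G),\quad e\sim\mathcal N(0,R).
\end{equation}
Here $v$ and $e$ are independent, $X$ has full column rank $p$, and $G$ and $R$ depend linearly on variance components $\delta$. The target is the vector $\mu$ of mixed parameters $\mu_i=l_i^t\beta+h_i^tv_i$, $i=1,\dots,m$. Inference is \emph{marginal} if probabilities average over $v$, and \emph{conditional} if $v$ is held fixed. The second kind is needed when the random effects serve only to borrow strength between clusters.

\citet{KKS}, henceforth KKS, proposed the ellipsoid
\[
\Ma=\big\{a\in\mathbb R^m:\|\check\Sigma^{-1/2}(\check\mu-a)\|^2\le\chi^2_{m,1-\alpha}\big\},
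\]
where $\check\mu$ is the empirical best linear unbiased predictor (EBLUP) and $\check\Sigma$ estimates its marginal error covariance. For bounded cluster sizes, their Theorem~1 states that the marginal coverage is $1-\alpha+O(m^{-1/2})$. Their main result, Theorem~3, states the same for the conditional coverage, provided that the first two empirical moments of the $v_i$ agree with the fitted model up to $O(m^{-1/2})$. The proofs discard a perturbation of order $m^{1/2}$ in the quadratic form. This is also the order of its standard deviation, and both statements turn out to be false. Section~\ref{Examples} gives a short counterexample. The problem that KKS posed therefore needs a different solution.

Other simultaneous procedures for LMMs, such as the max-type intervals of \citet{Reluga}, are marginal. The closest conditional results concern a normal mean vector with independent homoscedastic errors. \citet{Stein} suggested taking the radius of a confidence ball from an unbiased risk estimate. This idea was developed by \citet{Li}, \citet{BD} and \citet{BZ}. \citet{Beran} obtained coverage errors $O(m^{-1/2})$ and, by a bootstrap, $O(m^{-1})$ for balls around the Stein estimator. \citet{Baraud} and \citet{CL} gave honest balls whose radius has optimal order. Exact shrinkage procedures based on test inversion are due to \citet{TB} and \citet{YH}. We use Stein's idea and test inversion, and follow \citet{Pratt} in requiring coverage at fixed effects while averaging size over a working distribution. To our knowledge, the sharp $\sqrt m$ term of the log-volume has not been found before, even for normal means.

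This work makes three contributions. First, it determines the actual behavior of $\Ma$. A corrected marginal quantile is conditionally valid for typical $v$ precisely when two explicit variances agree to first order. Second, it gives sets that are conditionally valid in finite samples, with no condition on $v$. Their coverage is exact in the nested error, random coefficient and Fay--Herriot models. Third, it proves a lower bound on the volume of all conditionally valid sets, which these sets attain.

Section~\ref{Main} states the results, Section~\ref{Examples} works out two examples, and Section~\ref{Discussion} discusses the scope. The proofs are in the Appendix.

\section{Confidence Sets for All Mixed Parameters}\label{Main}

\subsection*{Setting and a Conditional Risk Estimator}

Write $\xi=X\beta+Zv$, $\cE=\col(X,Z)$ and $\nu=n-\dim\cE$. The columns of $N_0$ and $N$ are orthonormal bases of $\cE^\perp$ and $\cE\cap\col(X)^\perp$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. Let $G=\sum_j\gamma_jG_j$. Either $R$ is known and $\delta=\gamma$, or $R=\sum_j\rho_jR_j$ and $\delta=(\rho,\gamma)$. No block structure is required. Fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha)$. For some constant $K$, assume the following.
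\begin{enumerate}[leftmargin=3em,itemsep=1pt]
\item[(A1)] $n\le Km$ and $p+\dim\delta\le K$.
\item[(B1)] $\mu=A^t\xi$, where $A$ has $m$ linearly independent columns in $\cE$.
\item[(B2)] $\|Z\|,\|R_j\|,\|G_j\|\le K$ and $N^tZZ^tN\succeq I/K$.
\item[(B3)] There are estimators $\tilde\delta_j=y^tJ_jy+c_j$, unbiased under \eqref{LMM}, with $J_j$ symmetric, $J_jX=0$ and $\|J_j\|\le K/m$. If $R$ is unknown, all $c_j$ are zero, and $J_jZ=0$ for the components of $\rho$.
\end{enumerate}
Bounded cluster sizes give (A1). Condition (B1) says that $\mu$ is estimable when $v$ is fixed, as cluster means are. Estimability cannot be dropped: without it a whole line of values of $\mu$ gives the same law of $y$, and a set that is valid for all $v$ is unbounded with probability at least $1-\alpha$. A linear change of coordinates for $\mu$ affects neither coverage nor ratios of volumes, so we take $A^tA=I$.

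In the nested error model with bounded cluster sizes, (B2) holds if $X=(X_1,X_2)$, where $X_1$ is constant within clusters and every $X_2b$ has a fixed fraction of its sum of squares within clusters. Henderson's method III then satisfies (B3) if $\nu$ is of order $m$.

To keep the estimated covariances positive definite, we truncate in a scale-free way. Put
\begin{equation}\label{deltahat}
s^2=\frac{\|N_0^ty\|^2}{\nu},\quad s_1^2=s^2+\frac{\|N^ty\|^2}{m},\quad
\hat\rho=s^2\proj_{\cR}\Big(\frac{\tilde\rho}{s^2}\Big),\quad
\hat\gamma=s_1^2\proj_{\cG}\Big(\frac{\tilde\gamma}{s_1^2}\Big),
\end{equation}
with Euclidean projections onto sets that satisfy the next condition.
\begin{enumerate}[leftmargin=3em]
\item[(B4)] $\cR$ and $\cG$ are closed convex subsets of the centered balls of radius $K$. On $\cG$ we have $G\succeq I/K$. On $\cR$ we have $R\succeq I/K$ and $\tr(N_0^tRN_0)=\nu$. The true $\rho$ is a positive multiple of a point of $\cR$.
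\end{enumerate}
If $R$ is known up to scale, $\cR$ is a single point. If $R$ is known, we assume $I/K\preceq R\preceq KI$, set $s=1$, and let $\cR$ be a single point that labels $R$. Conditions (A1) and (B1)--(B4) are in force throughout, and none of them involves $v$. The letters $c,C$ denote positive constants that depend only on $K$ and $\alpha$.

For any value of $\delta$ with $R,G\succ0$, let $\Gamma=ZGZ^t$, $V=R+\Gamma$ and
\[
P=V^{-1}-V^{-1}X(X^tV^{-1}X)^{-1}X^tV^{-1},\quad P_0=N_0(N_0^tRN_0)^{-1}N_0^t,\quad P_1=P-P_0 .
\]
The BLUP, its marginal error covariance and the associated loss are
\[
\tilde\mu=A^t(y-RPy),\qquad \Sigma=A^t(R-RPR)A,\qquad Q=\|\Sigma^{-1/2}(\tilde\mu-\mu)\|^2 .
\]
With $W=A\Sigma^{-1}A^t$, we estimate $Q$ by
\begin{equation}\label{defL}
L=y^tBy+b,\qquad B=P_1RWRP_1+P\dot RP-P_1\dot RP_1 .
\end{equation}
To define $\dot R$ and $b$, put $M=(I-PR)W(I-RP)-B$. If $R$ is known, take $\dot R=0$ and $b=\tr(MR)$. Otherwise take $b=0$, and let $\dot R=\sum_j\dot\rho_jR_j$ solve the linear equations
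\begin{equation}\label{defRdot}
\tr(MR_j)=0\quad\text{for all }j.
\end{equation}
Finally, let $F=\{(I-P_0R)WR+P_0\dot R\}P_1$ and
\[
D=2\tr\{(MR)^2\}+4y^tF^tRFy-4\tr(F^tRFR).
\]

\begin{lemma}\label{unbiased}
The equations \eqref{defRdot} have a unique solution, and
\begin{equation}\label{pivot}
Q-L=e^tMe-b-2e^tF\xi .
\end{equation}
Hence $\E(Q-L\mid v)=0$, whatever the true $\beta$, $v$ and $\rho$ are. If the true error covariance is $R$, then also $\E(D\mid v)=\E\{(Q-L)^2\mid v\}$.
\end{lemma}

For $R=\sigma^2I$ the formulas are simple. Let $\Lambda=\sigma^2\Sigma^{-1}-I$, and let $d=A^ty-\tilde\mu$ be the direct estimator minus the BLUP. At $\sigma^2=s^2$,
\begin{align*}
L&=d^t\Sigma^{-1}d+m-\tr\Lambda,\\
D&=4\sigma^2\|\Sigma^{-1}d\|^2+2m-4\tr\Lambda-2\tr(\Lambda^2)+2(m-\tr\Lambda)^2/\nu .
\end{align*}
For known $\sigma^2$ the last term is absent. Then $L$ and $D$ are weighted versions of Stein's unbiased estimators of the loss and of the squared error of the loss estimate \citep{Stein,BZ}.

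\subsection*{Coverage of Marginal Prediction Sets}

Results that average over $v$ need a condition on the true $\delta$.
\begin{enumerate}[leftmargin=3em]
\item[(M1)] $\|\gamma\|\le K$ and $\gamma/\E(s_1^2)\in\cG$. If $R$ is unknown, the units are chosen so that $\rho\in\cR$, and every $\rho'$ with $\|\rho'-\rho\|\le1/K$ is a positive multiple of a point of $\cR$.
\end{enumerate}
Let $V_j=\partial V/\partial\delta_j$. The restricted likelihood has scores $U_j=\{y^tPV_jPy-\tr(PV_j)\}/2$ and information $\cI_{jk}=\tr(PV_jPV_k)/2$. At the true $\delta$, put $u_j=\partial\log\det\Sigma/\partial\delta_j$ and
\[
\omega^2=\Var(L),\qquad \omega_M^2=u^t\cI^{-1}u,\qquad \tau^2=2m+\omega^2,\qquad \tau_M^2=2m+\omega_M^2 .
\]
Thus $\omega_M^2$ is the Cram\'er--Rao bound for $\log\det\Sigma$. Lemma~\ref{geometry} in the Appendix shows that $\omega^2$ is the same bound when $G$ is left unstructured.

Consider any estimator with
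\begin{equation}\label{efficient}
\check\delta-\delta=\cI^{-1}U+o_p(m^{-1/2}),
\end{equation}
which is the usual expansion of restricted maximum likelihood (REML). Let $\check\mu$ be its EBLUP, and let $\check Q=\|\check\Sigma^{-1/2}(\check\mu-\mu)\|^2$, where $\|\check\Sigma-\Sigma(\check\delta)\|=o_p(m^{-1/2})$. This allows corrections of order $1/m$, such as that of \citet{PR} used by KKS.

\begin{thm}\label{marginal}
Let \textup{(M1)} and \eqref{efficient} hold, and let $x_m=O(m^{1/2})$. Then $cm\le\omega_M^2\le\omega^2\le Cm$ for large $m$, and the following holds under \eqref{LMM}.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $\PP(\check Q\le m+x_m)=\Phi(x_m/\tau_M)+o(1)$.
\item If $\omega^2-\omega_M^2=o(m)$, then $\PP(\check Q\le m+x_m\mid v)=\Phi(x_m/\tau_M)+o_p(1)$.
\item If $\liminf(\omega^2-\omega_M^2)/m>0$, then for every $\varepsilon>0$,
\[
\liminf_{m\to\infty}\ \PP\big\{\PP(\check Q\le m+x_m\mid v)<\varepsilon\big\}>0 .
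\]
\end{enumerate}
\end{thm}

Since $\chi^2_{m,1-\alpha}=m+z\sqrt{2m}+O(1)$, the marginal coverage of $\Ma$ is $\Phi(z\sqrt{2m}/\tau_M)+o(1)$, which stays below $1-\alpha$. The correct marginal critical value is $m+z\tau_M$. In case (b) it is also conditionally correct for typical $v$, so the phenomenon that KKS describe survives there. In case (c) it does not: the conditional coverage is arbitrarily small for a non-vanishing share of the random effects that the model itself generates.

\subsection*{Conditionally Valid Confidence Sets}

We keep the center and shape of an EBLUP ellipsoid and let the data determine its radius. A hat denotes evaluation at the estimator \eqref{deltahat}. Let $\hat\tau^2=\max(\hat D,m)$ and
\[
S(y,a)=\frac{\|\hat\Sigma^{-1/2}(\hat\mu-a)\|^2-\hat L}{\hat\tau},\qquad
\Da=\{a\in\mathbb R^m:S(y,a)\le z\}.
\]

\begin{thm}\label{ellipsoid}
For all $\beta$ and all $v$,
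\[
1-\alpha-\frac{C}{\sqrt m}\ \le\ \PP(\mu\in\Da\mid v)\ \le\ 1-\alpha+\frac{C}{\sqrt m}+\PP(\hat D<3m/2\mid v).
\]
\end{thm}

The constant is the same for vanishing, sparse and arbitrarily large effects, and for effects that depend on the design. The last term allows for overcoverage when the floor in $\hat\tau$ is active. Under (M1) its expectation is smaller than any power of $1/m$, by \eqref{Dhat} below.

The remaining error can be removed by conditioning on sufficient statistics, a classical device \citep[Chapter~4]{LR}. For $a\in\mathbb R^m$ and $\rho\in\cR$, write $R=R(\rho)$. Let $\xi_a$ minimize $\|R^{-1/2}(y-\xi')\|$ over $\xi'\in\cE$ with $A^t\xi'=a$, and let $r$ be the minimum. Let $\Pi_0$ be the $R^{-1}$-orthogonal projection onto $\cE_0=\{\xi'\in\cE:A^t\xi'=0\}$. Draw $e'\sim\mathcal N(0,R)$, put $e^*=(I-\Pi_0)e'$, and define
\begin{equation}\label{ystar}
y^*=\xi_a+\frac{r\,e^*}{\|R^{-1/2}e^*\|},\qquad\text{or}\quad y^*=\xi_a+e^*\ \text{ if $R$ is known}.
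\end{equation}
Let $p_\rho(a)$ be the probability, over $e'$, that the pair $(S(y^*,a),\|A^ty^*-a\|)$ is lexicographically at least as large as its observed value. The second coordinate only breaks ties. Set
\[
\Da^*=\Big\{a\in\mathbb R^m:\ \sup_{\rho\in\cR}p_\rho(a)>\alpha\Big\}.
\]

\begin{thm}\label{exact}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item For every $m$, $\beta$ and $v$, $\PP(\mu\in\Da^*\mid v)\ge1-\alpha$. If $R$ is known, or known up to scale, then $\PP(\mu\in\Da^*\mid v)=1-\alpha$.
\item For $m\ge C$, almost surely $\Da^*\subset\{a:S(y,a)\le z+Cm^{-1/2}\}$.
\end{enumerate}
\end{thm}

Part (a) would hold for any statistic. Part (b) is what makes this one useful: it controls all candidate values $a$ at once, and hence the volume. Integrating over $v$ shows that $\Da^*$ is also marginally valid for every distribution of the random effects.

\subsection*{The Smallest Attainable Volume}

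Assume (M1). Let $\cU_h$ consist of all marginal laws $\psi=(\beta,\rho',G')$ with $\|\rho'-\rho\|\le h/\sqrt m$ and $\|G'-G\|\le h/\sqrt m$. Here $\beta$ is arbitrary, and $G'$ need not have the parametric form. Write $\Sigma_\psi$ for the error covariance of the BLUP under $\psi$. The ellipsoid of an oracle who knows the covariances has log-volume $\frac12\log\det(2\pi\mathrm e\Sigma_\psi)+O(\sqrt m)$. We therefore measure the excess volume of a set $\cS$ by
\[
\Delta_\psi(\cS)=m^{-1/2}\{2\log\vol(\cS)-\log\det(2\pi\mathrm e\Sigma_\psi)\}.
\]
Its expectation is not a useful criterion, since it becomes $-\infty$ if the empty set is reported with any positive probability. We use instead an arbitrary convex, nondecreasing Lipschitz loss $\phi$ that vanishes on $[-\infty,0]$, for example $\phi(x)=\max(x,0)$. With $\zeta\sim\mathcal N(0,1)$, put
\[
\phi_m^*=\E\,\phi\big\{(z\tau+\omega\zeta)/\sqrt m\big\}.
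\]
Call a sequence of jointly measurable sets \emph{honest} if $\liminf_m\inf\PP(\mu\in\cS\mid v)\ge1-\alpha$. The infimum is over all $\beta$, all $v$ and all $\rho$ allowed by (B4).

\begin{thm}\label{optimal}
Let \textup{(M1)} hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Every honest sequence of sets satisfies
\[
\lim_{h\to\infty}\ \liminf_{m\to\infty}\Big[\sup_{\psi\in\cU_h}\E_\psi\,\phi\{\Delta_\psi(\cS)\}-\phi_m^*\Big]\ge0 .
\]
\item For $\cS=\Da$ and $\cS=\Da^*$, and for every $h$,
\[
\limsup_{m\to\infty}\Big[\sup_{\psi\in\cU_h}\E_\psi\,\phi\{\Delta_\psi(\cS)\}-\phi_m^*\Big]\le0 .
\]
\item Restrict $\cU_h$ to laws with $G'=G(\gamma')$, and require only asymptotic marginal coverage $1-\alpha$, uniformly over these laws for each $h$. Then \textup{(a)} holds with $(\omega_M,\tau_M)$ in place of $(\omega,\tau)$.
\end{enumerate}
\end{thm}

The same two sets are thus optimal for all these losses, among competitors of any shape and center. If $\omega^2-\omega_M^2=o(m)$, they are optimal even among sets that are only marginally valid. In that case conditioning costs nothing at order $\sqrt m$.

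\subsection*{Tests of Linear Hypotheses}

Let $H$ be a $k\times m$ matrix of rank $k$. The vector $H\mu$ is again estimable, so the construction applies with $AH^t$ in place of $A$ and $k$ in place of $m$. Reject $H\mu=a$ when $a\notin\Da^*$. By Theorem~\ref{exact}(a), this test has conditional level $\alpha$ for every $k\ge1$, and it is exact if $R$ is known up to scale. The other results carry over when $k/m$ is bounded away from zero.

\section{Two Examples}\label{Examples}

\paragraph{The balanced one-way model.}
Let $y_{ij}=\beta+v_i+e_{ij}$ for $j=1,\dots,k$, with $k\ge2$ fixed, and let $\mu_i=\beta+v_i$. Take $m$ even and $v_i=(-1)^i\sigma_v$, and put $\lambda=\sigma_e^2/(k\sigma_v^2)$. Henderson's estimator of $\sigma_v^2$ has conditional mean $m\sigma_v^2/(m-1)$, and REML agrees with it outside an event of exponentially small probability. So all conditions of KKS hold, including their (C1) and (C2).

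Choose units with $\sigma_e^2=k$. Then $\bar y_i=\mu_i+\epsilon_i$ with independent standard normal $\epsilon_i$. Put $\bar s^2=s^2/k$ and $w=(m-1)\bar s^2/\sum_i(\bar y_i-\bar y)^2$, which tends to $\lambda/(1+\lambda)$ in probability. The EBLUP is $\check\mu_i=\bar y_i-w(\bar y_i-\bar y)$, and expanding the square gives
\[
\|\check\mu-\mu\|^2-m(1-w)\bar s^2=(1-2w)(\|\epsilon\|^2-m\bar s^2)-2w\,\epsilon^tv+O_p(1).
\]
The covariance estimator of KKS is $\{(1-w)\bar s^2+O_p(1/m)\}I$ plus a positive multiple of $\mathbf 1\mathbf 1^t$. The component of $\check\mu-\mu$ along $\mathbf 1$ has length $O_p(1)$. Hence
\[
\check Q-m=(1-\lambda)(\|\epsilon\|^2-m\bar s^2)-2\lambda\,\epsilon^tv+o_p(\sqrt m).
\]
The variables $\|\epsilon\|^2$, $m\bar s^2$ and $\epsilon^tv$ are uncorrelated, with variances $2m$, $2m/(k-1)$ and $m/\lambda$. The central limit theorem yields
\[
\PP(\mu\in\Ma\mid v)\ \longrightarrow\ \Phi\bigg(\frac{z}{\sqrt{1+\lambda^2+(1-\lambda)^2/(k-1)}}\bigg)<1-\alpha .
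\]
The same calculation applies under the marginal law. This contradicts Theorems~1 and~3 of KKS.

For $\alpha=0.05$, $k=5$ and $(\sigma_v^2,\sigma_e^2)=(0.8,0.4)$ the limit is $0.932$. Table~1 of KKS reports $0.921$ for $m=50$, in a model with one further covariate. For $k=5$ and $\lambda=3$ the limit is $0.69$, and it tends to $1/2$ as $\lambda\to\infty$. In this model $L-m$ is a linear combination of the two scores, so $\omega=\omega_M$ and Theorem~\ref{marginal}(b) applies.

\paragraph{The Fay--Herriot model.}
Let $y_i=\mu_i+e_i$ with $\mu_i=x_i^t\beta+v_i$ and known $\Var(e_i)=\sigma_i^2$. Put $\lambda_i=\sigma_i^2/\sigma_v^2$. Since $P-V^{-1}$ has rank $p$,
\[
\omega^2=2\sum_i\lambda_i^2+O(1),\qquad
\omega_M^2=\frac{2\{\sum_i\lambda_i/(1+\lambda_i)\}^2}{\sum_i(1+\lambda_i)^{-2}}+O(1).
\]
The difference is $2\min_x\sum_i\{\lambda_i-x/(1+\lambda_i)\}^2+O(1)$. It is $o(m)$ if and only if the empirical variance of the $\sigma_i^2$ tends to zero. Persistent heteroscedasticity therefore puts the marginal ellipsoid in case (c) of Theorem~\ref{marginal}, while $\Da^*$ remains exact.

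\section{Discussion}\label{Discussion}

With bounded cluster sizes, estimating the variance components moves the quadratic form by as much as its own standard deviation. In unbalanced designs, so does the particular realization of $v$. Centering at $L$ and scaling by $\hat\tau$ accounts for both effects, and Theorem~\ref{optimal} shows that the resulting volume cannot be reduced in the local minimax sense.

Some limits should be noted. We impose nothing on $v$, but we do use design conditions that KKS do not state: estimability of $\mu$, the lower bound in (B2), and separate parameters for $R$ that can be estimated from the residuals. When $R$ has several unknown parameters, we prove finite-sample validity but not equality. Theorems~\ref{ellipsoid}, \ref{exact}(b) and \ref{optimal}(b) concern the quadratic estimators \eqref{deltahat}, and we do not claim them for REML. Normality of the errors is used throughout.

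\appendix
\section*{Appendix}

\subsection*{Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{unbiased}]
Let the columns of $E$ be an orthonormal basis of $\cE$. The matrix $\Pi=I-RP_0$ is the $R^{-1}$-orthogonal projection onto $\cE$, and $\Pi R=R\Pi^t=E(E^tR^{-1}E)^{-1}E^t$. Recall that $P=T(T^tVT)^{-1}T^t$ for any basis $T$ of $\col(X)^\perp$. The basis $(N_0,\Pi^tN)$ has $V$-orthogonal blocks. This and Woodbury's formula give
\begin{align}
P_1&=\Pi^tN(N^t\Pi RN+N^t\Gamma N)^{-1}N^t\Pi,\label{P1}\\
\Omega:=R-RPR&=E\{E^tR^{-1}E+E^tN(N^t\Gamma N)^{-1}N^tE\}^{-1}E^t.\label{Omega}
\end{align}
Up to sign, the matrix of the system \eqref{defRdot} has the quadratic form
\begin{equation}\label{gram}
\tr\{(P\dot R)^2\}-\tr\{(P_1\dot R)^2\}\ge\tr\{(P_0\dot R)^2\}\ge\frac{\|N_0^t\dot RN_0\|_F^2}{\|R\|^2}\ge\frac{cm\|\dot\rho\|^2}{\|R\|^2}.
\end{equation}
The last step uses (B3), by which $|\dot\rho_j|=|\tr(J_j\dot R)|\le Cm^{-1/2}\|N_0^t\dot RN_0\|_F$. So the solution is unique. The same step shows that $\nu\ge cm$ when $R$ is unknown.

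Next, $\tilde\mu-\mu=A^t\{(I-RP)e-RP\xi\}$ and $P\xi=P_1\xi$. Therefore
\begin{equation}\label{onE}
\xi^tB\xi=\xi^tPRWRP\xi,\qquad \{(I-PR)WRP+B\}\xi=F\xi\qquad(\xi\in\cE).
\end{equation}
Expanding $Q$ and $L$ gives \eqref{pivot}. Its conditional mean is zero by the choice of $\dot R$ and $b$. If $\Cov(e)=R$, its conditional variance is $2\tr\{(MR)^2\}+4\xi^tF^tRF\xi=\E(D\mid v)$.
\end{proof}

To handle arbitrarily large $v$, we compactify the parameter space. For $\theta=(\rho,\gamma,\kappa)$ in $\Theta=\cR\times\cG\times[0,1]$, a subscript $\theta$ means evaluation at $\delta=(\rho,\gamma/\kappa)$. Put $\hat\theta=(\hat\rho/s^2,\hat\gamma/s_1^2,s^2/s_1^2)\in\Theta$. By homogeneity in $\delta$,
\begin{equation}\label{homog}
\hat\Sigma=s^2\Sigma_{\hat\theta},\qquad \hat Q=Q_{\hat\theta}/s^2,\qquad \hat L=L_{\hat\theta}/s^2,\qquad \hat D=D_{\hat\theta}(y/s).
\end{equation}

\begin{lemma}\label{smooth}
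The quantities $P_\theta$, $\Sigma_\theta$, $\Sigma_\theta^{-1}$, $\dot R_\theta$, $B_\theta$, $M_\theta$, $b_\theta/m$ and $\tilde F_\theta=F_\theta/\kappa$ extend smoothly to $\Theta$. They and their first two derivatives have norm at most $C$. Moreover, $\tilde F_\theta X=0$.
\end{lemma}

\begin{proof}
Let $\Gamma_N=N^tZG(\gamma)Z^tN$. Its eigenvalues lie in $[c,C]$ by (B2) and (B4). In \eqref{P1} the inverse becomes $\kappa(\kappa N^t\Pi RN+\Gamma_N)^{-1}$. In \eqref{Omega}, $(N^t\Gamma N)^{-1}$ becomes $\kappa\Gamma_N^{-1}$. Thus every matrix to be inverted, including $\Sigma_\theta$, has eigenvalues in $[c,C]$ on $\Theta$, and $P_1/\kappa$ is smooth. By \eqref{gram} and (A1), the same holds for the system \eqref{defRdot} divided by $m$. The product rule gives the bounds. Finally, $P_1X=0$.
\end{proof}

The same formulas give these bounds on a fixed neighborhood of a $\delta$ that satisfies (M1). There they also hold for derivatives in any symmetric direction $\dot G$ of bounded norm.

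Let $g$ be a standard normal vector of dimension at most $Cm$. Write $f=O_*(a)$ for a function of $g$ if, for every $j$,
\[
\E|f|^j+\E\|\nabla f\|^j\le C_ja^j\quad\text{for all }m\ge m_j,
\]
with constants that are uniform in the parameters under discussion. All functions below are locally Lipschitz outside a subspace of codimension at least two. They are therefore absolutely continuous on almost all lines, and Gaussian integration by parts applies. Gaussian moment bounds, H\"older's inequality and the chain rule give four rules:
\begin{itemize}[itemsep=0pt]
\item $g^tHg-\tr H+l^tg=O_*(\|H\|_F+\|l\|)$;
\item $O_*(a)O_*(a')=O_*(aa')$;
\item a Lipschitz map sends a constant plus $O_*(a)$ to its image plus $O_*(a)$;
\item if $0<f=1+O_*(a)$ and $1/f$ has bounded moments, then $f^{-1}$ and $f^{-1/2}$ are $1+O_*(a)$.
\end{itemize}

\begin{lemma}\label{plugin}
Let $q_\theta=g^tH_\theta g+\sqrt m\,l_\theta^tg+mc_\theta$, where $H_\theta,l_\theta,c_\theta$ and their first two derivatives are bounded in norm on a convex set. Let $\hat\theta$ and $\theta_0$ lie in this set, with $\hat\theta=\theta_0+O_*(m^{-1/2})$. Then
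\[
q_{\hat\theta}=q_{\theta_0}+(\hat\theta-\theta_0)^t\,\partial_\theta\E q_\theta|_{\theta_0}+O_*(1)=\E q_{\theta_0}+O_*(\sqrt m).
\]
The same holds with $O_p$ in place of $O_*$ throughout.
\end{lemma}

\begin{proof}
Put $d=\hat\theta-\theta_0$ and $f=q_{\hat\theta}-q_{\theta_0}-d^t\partial_\theta q_{\theta_0}$. Taylor's formula and the chain rule give
\[
|f|\le C\|d\|^2(m+\|g\|^2),\qquad
\|\nabla f\|\le C\|d\|^2(\sqrt m+\|g\|)+C\|d\|\,\|\nabla d\|(m+\|g\|^2).
\]
Hence $f=O_*(1)$. It remains to note that $q_{\theta_0}$ and $\partial_\theta q_{\theta_0}$ differ from their means by $O_*(\sqrt m)$.
\end{proof}

The next lemma combines Stein's method with Gaussian integration by parts, in the manner of \citet{NP}.

\begin{lemma}\label{BE}
Let $T=g^tHg-\tr H+l^tg$ have variance one, with $H$ symmetric and $\|H\|=O(m^{-1/2})$. If $S=T+O_*(m^{-1/2})$, then $\sup_x|\PP(S\le x)-\Phi(x)|=O(m^{-1/2})$.
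\end{lemma}

\begin{proof}
For continuous $f_0:\mathbb R\to[0,1]$, the equation $f'(x)-xf(x)=f_0(x)-\E f_0(\zeta)$ has a continuously differentiable solution with $|f|,|f'|\le2$ \citep[Lemma~2.4]{CGS}. Put $w=Hg+l$, so that $T=g^tw-\operatorname{div}w$. Integration by parts gives
\[
\E f_0(S)-\E f_0(\zeta)=\E\{f'(S)(1-w^t\nabla S)\}-\E\{(S-T)f(S)\}.
\]
The variable $w^t\nabla T$ has mean one and variance $8\tr(H^4)+9\|Hl\|^2\le9\|H\|^2$. Also $\E\|w\|^2\le1$. So the right side is $O(m^{-1/2})$, uniformly in $f_0$. Let $f_0$ decrease to the indicator of $(-\infty,x]$.
\end{proof}

\begin{lemma}\label{geometry}
Let \textup{(M1)} hold, and evaluate all quantities at the true $\delta$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item There is a symmetric $\dot G$ with $\|\dot G\|\le C$ such that $\dot V=\dot R+Z\dot GZ^t$ satisfies $B=P\dot VP$. Consequently $\tr(B\dot V)=\tr\{(P\dot V)^2\}=\omega^2/2$.
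\item Let $R'$ lie in the span of the $R_j$, with $R'=0$ if $R$ is known, and let $G'$ be symmetric. The derivative of $\log\det\Sigma$ in the direction $(R',G')$ is $\tr\{B(R'+ZG'Z^t)\}$.
\item $Q\sim\chi_m^2$ is independent of $(L,U)$, and $\E D=\tau^2$.
\item The map $\delta'\mapsto\log\det\Sigma_{\delta'}+\E Q_{\delta'}$ has zero gradient at $\delta$.
\item $L_M=u^t\cI^{-1}U$ is the orthogonal projection of $L-m$ on the scores. For large $m$, $\cI\succeq cmI$ and $cm\le\omega_M^2\le\omega^2\le Cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{P1}, $P_1=PNN^t\Pi$. Hence $B=P\dot RP+PNHN^tP$ with $H=N^t\Pi(RWR-\dot R)\Pi^tN$. Since $PZ=PNN^tZ$, we can take
\[
\dot G=Z^tN(N^tZZ^tN)^{-1}H(N^tZZ^tN)^{-1}N^tZ .
\]
The trace identities follow from $\omega^2=2\tr\{(BV)^2\}$ and $PVP=P$.

(ii) The derivative of $\Omega$ is $(I-RP)R'(I-PR)+RPZG'Z^tPR$. Take the trace against $W$, and use \eqref{defRdot} for the first term and \eqref{onE} for the second.

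(iii) The error $\tilde\mu-\mu=A^t(e-RPy)$ is uncorrelated with $Py$. By (i), $L$ and $U$ are functions of $Py$. Lemma~\ref{unbiased} then gives $\E L=m$ and $\E D=\Var(Q-L)=2m+\omega^2$.

(iv) By optimality of the BLUP, the map is at least $\log\det\Sigma_{\delta'}+\tr(\Sigma_{\delta'}^{-1}\Sigma)$. This is at least $\log\det\Sigma+m$, the value of the map at $\delta$.

(v) By (i) and (ii), $\Cov(L,U_j)=\tr(BV_j)=u_j$. This proves the first claim and $\omega_M^2\le\omega^2\le Cm$. Let $P_X$ be the orthogonal projection onto $\col(X)$. For $V'=\sum_jx_jV_j$, (B3) gives $|x_j|=|\tr(J_jV')|\le Cm^{-1/2}\|(I-P_X)V'(I-P_X)\|_F$. As $P\succeq c(I-P_X)$, we get $\cI\succeq cmI$. By \eqref{Omega}, the derivative of $\Omega$ in the direction $(0,G)$ is $\Omega N(N^t\Gamma N)^{-1}N^t\Omega$. Hence
\[
\tr(B\Gamma)\ge c\|N^t\Omega A\|_F^2\ge c(\|\Omega A\|_F^2-Cp)\ge cm-C .
\]
This direction lies in the model, so $\omega_M^2\ge2\{\tr(B\Gamma)\}^2/\tr\{(P\Gamma)^2\}\ge cm$ for large $m$.
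\end{proof}

\subsection*{Proofs}

\subsubsection*{Proof for Theorem~\ref{marginal}}

The bounds on $\omega$ and $\omega_M$ are in Lemma~\ref{geometry}(v), which also gives $\check\delta-\delta=O_p(m^{-1/2})$. The loss $Q_{\delta'}$ is a quadratic form in $(Zv,e)$. By Lemma~\ref{geometry}(iv), its mean has gradient $-u$ at $\delta$. Lemma~\ref{plugin}, applied on a neighborhood of $\delta$, and \eqref{efficient} give
\begin{equation}\label{expand}
\check Q-m=Q-m-L_M+o_p(\sqrt m)=(Q-L)+(L-m-L_M)+o_p(\sqrt m).
\end{equation}
By Markov's inequality, the remainder is also negligible under the conditional law, with probability tending to one.

(a) The variables $Q-m$ and $L_M$ are independent, with variances $2m$ and $\omega_M^2$. Both are asymptotically normal by Lemma~\ref{BE}.

(b) The term $L-m-L_M$ has variance $\omega^2-\omega_M^2=o(m)$. Given $v$, the term $Q-L$ is a centered quadratic polynomial in $e$ with a bounded matrix. Its conditional variance is $2\tr\{(MR)^2\}+4\xi^tF^tRF\xi=\tau^2+O_p(\sqrt m)$. Apply Lemma~\ref{BE} conditionally, and note that $\tau/\tau_M\to1$.

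(c) Put $\dot V_M=\frac12\sum_j(\cI^{-1}u)_jV_j$ and $B'=P(\dot V-\dot V_M)P$. Both have bounded norm, and $L-m-L_M=y^tB'y-\tr(B'V)$. Orthogonality to the scores means $\tr(B'V_j)=0$ for all $j$. Write $\dot V-\dot V_M=R'+ZG'Z^t$ as in Lemma~\ref{geometry}(ii), with $\|G'\|\le C$. Then $\tr(B'R')=0$, and
\[
\omega^2-\omega_M^2=2\tr\{B'(\dot V-\dot V_M)\}=2\tr(B'ZG'Z^t)\le C\sqrt m\,\|N^tB'N\|_F .
\]
The conditional mean of $Q-m-L_M$ is $f(v)=\xi^tB'\xi-\tr(B'\Gamma)$. Its variance is at least $c\|N^tB'N\|_F^2$, and thus of exact order $m$. By Lemma~\ref{BE}, for each fixed $j$ the event $f(v)>x_m+(j+1)\sqrt m$ has probability bounded away from zero for large $m$. The conditional variance of $Q-L_M$ is at most $C(m+\|N^t\xi\|^2)$, hence at most $Cm$ with probability tending to one. On the intersection of these events, Chebyshev's inequality bounds the conditional coverage by $C/j^2+o_p(1)$. Choose $j$ large. \qed

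\subsubsection*{Proof for Theorems~\ref{ellipsoid} and~\ref{exact}}

We study the law \eqref{ystar} for arbitrary $\rho\in\cR$, $r>0$ and center $\xi\in\cE$, with $a=A^t\xi$. In Steps 1--4, all statistics are computed from $y^*$ at $\mu=a$, and all bounds are uniform in $(\rho,r,\xi)$.

Write $e^*=R^{1/2}Jg$, where $J$ has $k=m+\nu$ orthonormal columns and $g\sim\mathcal N(0,I_k)$. If $R$ is unknown, $S$ and $\hat D$ are invariant under rescaling of $(y,a)$, so we may take $r=\sqrt k$. Then
\[
y^*=\xi+\ell e^*,\qquad \ell=\sqrt k/\|g\|=1+O_*(m^{-1/2}).
\]
If $R$ is known, put $\ell=1$.

\emph{Step 1: moments.} Suppose that a polynomial $f$ satisfies $\E f(\xi'+e')=0$ for all $\xi'\in\xi+\cE_0$. Then $\E f(\xi+e^*)=0$. Indeed, $e^*$ and $\Pi_0e'$ are independent. So $\xi'\mapsto\E f(\xi'+e^*)$ is a polynomial on $\xi+\cE_0$ whose convolution with the law of $\Pi_0e'$ vanishes. Convolution preserves the terms of highest degree, so this polynomial is zero.

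By Lemma~\ref{unbiased}, this applies to $Q_\theta-L_\theta$ for every $\theta$ with $\kappa>0$. It also applies to $(Q_\theta-L_\theta)^2-D_\theta$ if the first component of $\theta$ is $\rho$. Using continuity at $\kappa=0$, we obtain
\begin{align}
\E(e^{*t}M_\theta e^*)&=b_\theta&&\text{for all }\theta\in\Theta,\label{m1}\\
\E D_\theta(\xi+e^*)&=\Var(e^{*t}M_\theta e^*-2e^{*t}F_\theta\xi)&&\text{if }\theta=(\rho,\cdot,\cdot).\label{m2}
\end{align}

\emph{Step 2: the estimator.} Since $N_0^ty^*=\ell N_0^te'$, we have $s^2=1+O_*(m^{-1/2})$ and $\tilde\rho=\rho+O_*(m^{-1/2})$. The moments of $1/s^2$ are bounded, because $\nu\ge cm$ or $s=1$. Put
\[
\eta^2=m+\|N^t\xi\|^2+\E\|N^te^*\|^2 .
\]
Expanding the square gives $ms_1^2=\eta^2+O_*(\eta)$. Likewise, as $J_j\xi=J_jNN^t\xi$, the variable $m\tilde\gamma_j$ is a constant of size $O(\eta^2)$ plus $O_*(\eta)$. Moreover,
\[
\frac{\eta^2}{ms_1^2}\le C\,\frac{m+\|N^ty^*\|^2+\ell^2\|e^*\|^2}{ms^2+\|N^ty^*\|^2}\le C+C\,\frac{1+\ell^2\|e^*\|^2/m}{s^2},
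\]
which has bounded moments. Projections onto convex sets are Lipschitz. So there is a deterministic $\theta_0=(\rho,\gamma_0,\kappa_0)\in\Theta$, with $\kappa_0=m/\eta^2$, such that
\[
\hat\theta=\theta_0+O_*(m^{-1/2}),\qquad \ell_1:=\hat\kappa/\kappa_0=1+O_*(m^{-1/2}).
\]

\emph{Step 3: the statistic.} Let $f_\theta=\kappa_0\tilde F_\theta\xi$. By Lemma~\ref{smooth}, $f_\theta$ and its first two derivatives have norm at most $C\kappa_0\eta\le C\sqrt m$, however large $\xi$ is. Also $F_{\hat\theta}\xi=\ell_1f_{\hat\theta}$. Since $b=0$ or $\ell=1$, \eqref{pivot} and \eqref{homog} give
\[
s^2(\hat Q-\hat L)=\ell^2(e^{*t}M_{\hat\theta}e^*-b_{\hat\theta})-2\ell\ell_1\,e^{*t}f_{\hat\theta}.
\]
The families $e^{*t}M_\theta e^*-b_\theta$ and $e^{*t}f_\theta$ are centered for all $\theta$, by \eqref{m1}. By Lemma~\ref{plugin}, replacing $\hat\theta$ with $\theta_0$ changes them by $O_*(1)$. Their values at $\theta_0$ are $O_*(\sqrt m)$. Hence
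\[
\hat Q-\hat L=T+O_*(1),\qquad T=e^{*t}M_{\theta_0}e^*-b_{\theta_0}-2e^{*t}F_{\theta_0}\xi .
\]
Let $\sigma_*^2=\Var(T)\le Cm$. The data term of $\hat D$ is $4s^{-2}\|R_{\hat\theta}^{1/2}(\ell_1f_{\hat\theta}+\ell F_{\hat\theta}e^*)\|^2$. Expand this square, and apply Lemma~\ref{plugin} to its three terms and to the two traces in $D$. With \eqref{m2}, this gives $\hat D=\sigma_*^2+O_*(\sqrt m)$. As $x\mapsto\max(x,1)^{-1/2}$ is Lipschitz,
\[
S(y^*,a)=T/\max(\sigma_*^2,m)^{1/2}+O_*(m^{-1/2}).
\]

\emph{Step 4: the tail.} We claim that
\begin{equation}\label{tail}
\PP\{S(y^*,a)>x\}\le1-\Phi(x)+Cm^{-1/2}\qquad\text{for }z\le x\le z+1,
\end{equation}
and that the matching lower bound holds if $\sigma_*^2\ge m$. Put $\varepsilon=z^2\{1-\Phi(z+1)\}/2$. If $\sigma_*^2\ge\varepsilon m$, both claims follow from Lemma~\ref{BE}, applied to $S\max(\sigma_*^2,m)^{1/2}/\sigma_*$. Otherwise the probability is at most $\E S^2/z^2\le(2\varepsilon+C/m)/z^2$, which gives \eqref{tail}. Note also that $\sigma_*^2<m$ implies $\PP(\hat D<3m/2)\ge1-C/m$.

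\emph{Step 5: conclusion.} Return to the observed data, with $v$ fixed. Take $a=\mu$, and let $\rho\in\cR$ be proportional to the true value. Then $\xi_\mu=X\beta+Zv+\Pi_0e$ is independent of $y-\xi_\mu=(I-\Pi_0)e$. The direction of $R^{-1/2}(y-\xi_\mu)$ is uniform in its range and independent of $r$. So, given $(\xi_\mu,r)$, or given $\xi_\mu$ if $R$ is known, $y$ has the law of $y^*$. Integrating the bounds of Step 4 at $x=z$ proves Theorem~\ref{ellipsoid}. Small $m$ are covered by enlarging $C$.

The variable $\|A^ty^*-a\|$ has no atoms, since $A^te^*=A^te'$ is nondegenerate and $k>m$ when $R$ is unknown. Hence $p_\rho(\mu)$ is exactly uniform. Theorem~\ref{exact}(a) follows, with equality when $\cR$ is a single point.

Finally, for large $m$, \eqref{tail} provides $z'=z+Cm^{-1/2}$ with $\PP\{S(y^*,a)>z'\}\le\alpha$ for all $(\rho,r,\xi)$. If $S(y,a)>z'$, then $p_\rho(a)\le\alpha$ for every $\rho\in\cR$. This proves Theorem~\ref{exact}(b). \qed

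\subsubsection*{Proof for Theorem~\ref{optimal}}

By Stirling's formula, for any positive definite $\Sigma'$ and $x>0$,
\begin{equation}\label{volume}
2\log\vol\{a:a^t\Sigma'^{-1}a\le x\}=\log\det(2\pi\mathrm e\Sigma')+m\log(x/m)+O(\log m),
\end{equation}
where the last term depends on $m$ only.

\emph{Part (b).} By Theorem~\ref{exact}(b), it suffices to treat $\cS=\{a:S(y,a)\le z'\}$ with $z'=z+O(m^{-1/2})$. Constants may now depend on $h$. Under $\psi\in\cU_h$, the volume is a function of $y-X\beta=V_\psi^{1/2}g$, and $\|V_\psi-V\|=O(m^{-1/2})$. The statistics $s^2$, $s_1^2$ and $\tilde\delta$ differ from their means under $\delta$ by $O_*(m^{-1/2})$. By (M1), $\hat\theta=\theta_0+O_*(m^{-1/2})$, where $\theta_0=(\rho,\gamma/\E s_1^2,1/\E s_1^2)$ corresponds to $\delta$. Lemmas~\ref{plugin} and~\ref{geometry}(iii) give
\begin{equation}\label{Dhat}
\hat D=\tau^2+O_*(\sqrt m),\qquad s^2\hat\tau=\tau+O_*(1).
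\end{equation}
By \eqref{homog}, \eqref{volume} and $\log x\le x-1$,
\[
2\log\vol(\cS)\le\log\det(2\pi\mathrm e\Sigma_{\hat\theta})+L_{\hat\theta}-m+z's^2\hat\tau+O(\log m).
\]
This also holds if $\cS$ is empty.

Apply Lemma~\ref{plugin} to $q_\theta=\log\det\Sigma_\theta+L_\theta$. Under $\delta$, its mean has zero gradient at $\theta_0$, by Lemmas~\ref{unbiased} and~\ref{geometry}(iv). Under $\psi$, the mean changes by $\tr\{B_\theta(V_\psi-V)\}$, whose gradient is $O(\sqrt m)$. So $q_{\hat\theta}=\log\det\Sigma+L+O_*(1)$. By Lemma~\ref{geometry}(ii) and Taylor's formula,
\[
\log\det\Sigma_\psi-\log\det\Sigma=\tr\{B(V_\psi-V)\}+O(1)=\E_\psi L-m+O(1).
\]
Together,
\[
\sqrt m\,\Delta_\psi(\cS)\le z\tau+(L-\E_\psi L)+O_*(\log m).
\]
Uniformly on $\cU_h$, the variable $(L-\E_\psi L)/\omega$ has variance tending to one, and it is asymptotically standard normal by Lemma~\ref{BE}. Since $\phi$ is nondecreasing and Lipschitz, (b) follows.

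\emph{Part (a), Step 1: a least favorable family.} For fixed $t\in\mathbb R$, take the covariances
\[
R_t=R+2t\dot R/\omega,\qquad G_t=G+2t\dot G/\omega,
\]
with $\dot G$ from Lemma~\ref{geometry}(i). For large $m$ and any $\beta$, they define a law in $\cU_{C|t|}$. Let $\PP_t$ be the mixture of these laws over $X\beta\sim\mathcal N(0,P_X)$. Coverage under $\PP_t$ is an average of conditional coverages, and the risk is at most the supremum over $\beta$. Write $\Sigma_t$ and $\Delta_t$ for the corresponding $\Sigma_\psi$ and $\Delta_\psi(\cS)$. Lemma~\ref{geometry}(i),(ii) gives $\log\det\Sigma_t=\log\det\Sigma+t\omega+O(1)$, so
\begin{equation}\label{shift}
\Delta_t=\Delta_0-t\omega/\sqrt m+o(1).
\end{equation}

Under $\PP_t$, $y\sim\mathcal N(0,\bar V_t)$ with $\bar V_t=V+P_X+2t\dot V/\omega$. The eigenvalues $\lambda_i$ of $\bar V_0^{-1/2}\dot V\bar V_0^{-1/2}$ are bounded. Since $\bar V_0^{-1}-P$ has rank $p$ and bounded norm, $\sum_i\lambda_i^2=\omega^2/2+O(1)$. Expanding the Gaussian likelihood under $\PP_0$ gives
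\[
\log\frac{d\PP_t}{d\PP_0}(y)=tY_m-\frac{t^2}{2}+o_p(1),\qquad Y_m=\frac1\omega\sum_i\lambda_i(g_i^2-1),
\]
where the $g_i$ are independent standard normal. The variable $Y_m$ is asymptotically standard normal.

\emph{Step 2: volume bounds coverage.} Under $\PP_t$, the law of $\mu$ given $y$ is normal with covariance $\bar\Sigma_t=A^t(R_t-R_t\bar V_t^{-1}R_t)A$. For $x\in\cE$, (B2) gives $\|x\|\le C(\|Z^tx\|+\|P_Xx\|)$. So the covariance $ZG_tZ^t+P_X$ of $\xi$ is bounded below on $\cE$, and $\bar\Sigma_t\succeq cI$. The difference $\Sigma_t-\bar\Sigma_t$ is positive semidefinite, bounded and of rank at most $p$. Hence $\log\det\bar\Sigma_t=\log\det\Sigma_t+O(1)$.

Among sets of a given volume, a level ellipsoid of a normal density has the largest probability. Use \eqref{volume} and the convergence of $\sqrt m\log(\chi_m^2/m)$ to $\mathcal N(0,2)$. Uniformly in $y$, we obtain
\begin{equation}\label{NPbound}
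\PP_t(\mu\in\cS\mid y)\le\Phi(\Delta_t/\sqrt2)+o(1).
\end{equation}

\emph{Step 3: the limit experiment.} Suppose that (a) fails. Then there are $\varepsilon>0$ and $m_1<m_2<\dots$ such that, at $m=m_j$, the maximal risk over $\cU_j$ is at most $\phi_m^*-\varepsilon$. Pass to a subsequence along which $\omega/\sqrt m\to\bar\omega>0$ and $(Y_m,\Delta_0)$ converges in law under $\PP_0$ to some $(Y,\Delta)$ in $\mathbb R\times[-\infty,\infty]$. Then $\phi_m^*\to\phi^*=\E\phi(z\sqrt{2+\bar\omega^2}+\bar\omega\zeta)$.

By Le Cam's third lemma \citep[Theorem~6.6]{vdV}, the pair also converges under every $\PP_t$. The limit has density $\exp(tY-t^2/2)$ with respect to the limit for $t=0$. Thus $Y\sim\mathcal N(t,1)$, and the law of $\Delta$ given $Y$ does not depend on $t$. Honesty, \eqref{shift}, \eqref{NPbound} and the portmanteau theorem give, for all $t$,
\[
\E_t\Phi\{(\Delta-t\bar\omega)/\sqrt2\}\ge1-\alpha,\qquad \E_t\phi(\Delta-t\bar\omega)\le\phi^*-\varepsilon .
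\]
Average over $t\sim\mathcal N(0,w/(1-w))$, where $0<w<1$. Given $(Y,\Delta)$, $t$ is then $\mathcal N(wY,w)$. Put $\Delta'=\Delta-w\bar\omega Y$, $\sigma_1^2=w\bar\omega^2$, $\sigma_2^2=2+\sigma_1^2$ and $f(x)=\E\phi(x+\sigma_1\zeta)$. The two inequalities become
\begin{equation}\label{bayes}
\E\,\Phi(\Delta'/\sigma_2)\ge1-\alpha,\qquad \E f(\Delta')\le\phi^*-\varepsilon .
\end{equation}

\emph{Step 4: a constant $\Delta'$ is best.} We have $f'(x)=\int_{[0,\infty)}\Phi\{(x-a)/\sigma_1\}\,d\phi'(a)$. For $a\ge0$, the ratio $\Phi\{(x-a)/\sigma_1\}/\Phi'(x/\sigma_2)$ increases in $x$. This is clear for $x\ge0$. For $x<0$, the inequality $\Phi'(q)/\Phi(q)>-q$ shows that its logarithmic derivative exceeds $(a-x)/\sigma_1^2+x/\sigma_2^2>0$.

Hence $\sigma_2f'(x)/\Phi'(x/\sigma_2)$ is nondecreasing. Let $\lambda\ge0$ be its value at $x=z\sigma_2$. Then $f(x)-\lambda\Phi(x/\sigma_2)$ is minimal at that point, that is,
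\[
f(x)\ge f(z\sigma_2)+\lambda\{\Phi(x/\sigma_2)-(1-\alpha)\}\qquad\text{for all }x\in[-\infty,\infty].
\]
By \eqref{bayes}, $f(z\sigma_2)\le\phi^*-\varepsilon$. As $w\to1$, the left side tends to $\phi^*$. This contradiction proves (a).

\emph{Part (c).} Repeat the proof of (a) with $\dot V_M=\frac12\sum_j(\cI^{-1}u)_jV_j$ in place of $\dot V$. This direction stays in the parametric model and has bounded norm. It satisfies $\tr(B\dot V_M)=\tr\{(P\dot V_M)^2\}=\omega_M^2/2$. The proof used coverage only under the laws $\PP_t$, which are now mixtures of marginal laws in the model. \qed

\end{document}
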